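\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Sa}[Le]{Theorem}
\newtheorem{pro}[Le]{Proposition}
\newtheorem{Ko}[Le]{Corollary}
\theoremstyle{definition}
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Bsp}[Le]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity-Free Skew Characters]{A Short Proof Of The Classification Of Multiplicity-Free Skew Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the classification of multiplicity-free skew characters of the symmetric group, due to Gutschwager and to Thomas and Yong (Theorem~\ref{Sa:Main}). It uses only the Littlewood-Richardson rule and its standard symmetries. Stembridge's classification of multiplicity-free products of Schur functions is not assumed and follows as a special case.
\end{abstract}
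\maketitle

\section{Introduction}
In this paper we give a new proof of the theorem which says when a skew character $[\lambda/\mu]=\sum_\nu c(\lambda;\mu,\nu)[\nu]$ is multiplicity-free, that is, has no coefficient greater than $1$ (Theorem~\ref{Sa:Main}).

The theorem was found by Gutschwager \cite{Gut} and, in the language of Schubert classes, by Thomas and Yong \cite{Tho}. Both proofs rest on Stembridge's classification of multiplicity-free products of Schur functions \cite{Ste}. To exhibit multiplicity, Thomas and Yong use an induction and construct pairs of tableaux for several infinite families. Gutschwager enlarges three small diagrams by rows and columns; he writes this out for disconnected diagrams and leaves the connected ones to analogy. Dou, Tang and King \cite{Dou} reproved the theorem, together with Stembridge's, by examining hives family by family.

Our proof needs no induction, treats connected and disconnected diagrams alike, and has one short argument for each direction. For the diagrams outside the list we keep Gutschwager's three small diagrams and his idea of enlarging them, but we reach every such diagram in two explicit steps, which are the same in all cases (Proposition~\ref{pro:mult}). For the diagrams in the list we bound each coefficient by the multiplicity of a rectangle in a product of Schur functions, and this is at most $1$ because it counts tableaux with only one letter or only two rows (Proposition~\ref{pro:free}).

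The two inequalities we use are known, and we include their proofs. Theorem~\ref{Sa:add} is the semigroup property of Littlewood-Richardson coefficients \cite{Zel} in the form found in \cite{Gut2}; special cases appear in \cite{Ste,Gut}, and the proof uses the linear description of tableaux in \cite{Pak}. Lemma~\ref{Le:cut} is the tableau version of the classical bound for a tensor product multiplicity by a branching multiplicity for a Levi subgroup. The link between multiplicity-free tensor products and such branchings appears in the work of Stembridge \cite{Ste2} and Kobayashi \cite{Kob}.

In Section~\ref{sec:Schubert} we read off the classifications for products of Schur functions and of Schubert classes.

\section{Notation and symmetries of the LR-coefficients}
\label{sec:not}
The facts in this section are standard; see \cite[Chapter I]{Mac} and \cite[Chapter 7]{Sta}. Partitions may be padded with zeros, and $\lambda'$ denotes the conjugate of $\lambda$. We form $\lambda+\alpha$ by adding corresponding parts and $\lambda\cup\alpha$ by sorting the parts of both, so that $(\lambda\cup\alpha)'=\lambda'+\alpha'$. A \textbf{rectangle} is a partition with exactly one distinct nonzero part and a \textbf{fat hook} is a partition with exactly two.

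An \textbf{LR-tableau} is a semistandard skew tableau whose rows, read from right to left and starting at the top, give a lattice word. By the Littlewood-Richardson rule, the number of LR-tableaux of shape $\lambda/\mu$ and content $\nu$ is
\[c(\lambda;\mu,\nu)=\langle s_{\lambda/\mu},s_\nu\rangle=\langle s_\lambda,s_\mu s_\nu\rangle ,\]
where the Schur functions are orthonormal. We have $c(\lambda;\mu,\nu)=c(\lambda;\nu,\mu)=c(\lambda';\mu',\nu')$, and this number vanishes unless $\mu,\nu\subseteq\lambda$. A skew Schur function is unchanged if its diagram is rotated by $180^\circ$ or if empty rows and columns are deleted. If the diagram falls into pieces which share no row or column, the function is the product of the functions of the pieces.

The \textbf{complement} of $\alpha\subseteq(a^b)$ in $(a^b)$ is $\bar\alpha=(a-\alpha_b,\ldots,a-\alpha_1)$. Rotation gives $s_{(a^b)/\alpha}=s_{\bar\alpha}$, and hence
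\begin{equation}\label{eq:triple}
\langle s_\alpha s_\beta s_\gamma,s_{(a^b)}\rangle=c(\bar\alpha;\beta,\gamma).
\end{equation}
If $\mu\subseteq(a^l)$, $\nu\subseteq(k^l)$ and $\lambda\subseteq((a+k)^l)$, and each complement is taken in the rectangle named, then
\begin{equation}\label{eq:dual}
c(\lambda;\mu,\nu)=c(\bar\lambda;\bar\mu,\bar\nu).
\end{equation}
To see this, expand $s_\mu s_\nu$ in $l$ variables, invert the variables, and use the identity $(x_1\cdots x_l)^a s_\mu(x_1^{-1},\ldots,x_l^{-1})=s_{\bar\mu}(x_1,\ldots,x_l)$ and its analogues for $\nu$ and $\lambda$.

Let $\lambda/\mu$ be a nonempty skew diagram, let $l$ be the number of nonzero parts of $\lambda$ and let $k=\lambda_1$. The diagram is \textbf{basic} if none of its $l$ rows and $k$ columns is empty. In that case
\begin{equation}\label{eq:basic}
\mu_i<\lambda_i\quad(i\leq l),\qquad \mu_i\leq\lambda_{i+1}\quad(i<l),\qquad \mu_l=0.
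\end{equation}
As in \cite{Tho,Gut}, we describe a basic diagram by the two lattice paths which bound it. Both run from the lower left to the upper right corner of $(k^l)$, the \textbf{inner path} along $\mu$ and the \textbf{outer path} along $\lambda$. A \textbf{segment} is a maximal straight piece of a path.

Let $p$ be the number of distinct values among $\mu_1,\ldots,\mu_l$, zero included. The inner path has $p$ vertical segments, whose lengths are the multiplicities of these values. It has $p$ horizontal segments, whose lengths are the nonzero differences of neighbours in $k,\mu_1,\ldots,\mu_l$. The outer path is described in the same way by the $q$ distinct values among $\lambda_1,\ldots,\lambda_l$ and the differences in $\lambda_1,\ldots,\lambda_l,0$. We write $s_{in}$ and $s_{out}$ for the least length of a segment of the inner and of the outer path.

Conjugation preserves $p,q,s_{in},s_{out}$ and exchanges vertical with horizontal segments. Rotation exchanges $(p,s_{in})$ with $(q,s_{out})$.

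\section{Multiplicity-free skew characters}
\label{sec:skew}
We begin with a lower and an upper bound for the LR-coefficients.

\begin{Sa}\label{Sa:add}
If $c(\alpha;\beta,\gamma)>0$, then
\[c(\lambda;\mu,\nu)\leq c(\lambda+\alpha;\mu+\beta,\nu+\gamma),\qquad
c(\lambda;\mu,\nu)\leq c(\lambda\cup\alpha;\mu\cup\beta,\nu\cup\gamma).\]
In particular, if $[\lambda/\mu]$ is not multiplicity-free and $\beta\subseteq\alpha$, then neither $[(\lambda+\alpha)/(\mu+\beta)]$ nor $[(\lambda\cup\alpha)/(\mu\cup\beta)]$ is multiplicity-free.
\end{Sa}
\begin{proof}
Record a tableau by the numbers $t_{i,j}$ of entries $j$ in row $i$. The LR-tableaux of shape $\lambda/\mu$ and content $\nu$ then become the arrays of non-negative integers which satisfy, for all $i,j\geq1$,
\begin{align*}
\mu_i+\sum_h t_{i,h}&=\lambda_i, & \sum_h t_{h,j}&=\nu_j,\\
\mu_{i+1}+\sum_{h\leq j}t_{i+1,h}&\leq\mu_i+\sum_{h<j}t_{i,h}, & \sum_{h\leq i}t_{h,j+1}&\leq\sum_{h<i}t_{h,j}.
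\end{align*}
The two inequalities express strictness of the columns and the lattice condition. All four conditions are linear and homogeneous in $(t,\lambda,\mu,\nu)$. So adding one fixed array for $(\alpha;\beta,\gamma)$ maps the arrays for $(\lambda;\mu,\nu)$ injectively to arrays for $(\lambda+\alpha;\mu+\beta,\nu+\gamma)$. Conjugation gives the second inequality. For the last statement take any constituent $[\gamma]$ of $[\alpha/\beta]$.
\end{proof}

\begin{Le}\label{Le:cut}
Let $\nu\subseteq\lambda$, and let the distinct nonzero parts of $\lambda$ have multiplicities $l_1,\ldots,l_q$. There are partitions $\alpha^{(1)},\ldots,\alpha^{(q)}$, where $\alpha^{(i)}$ has at most $l_i$ rows, such that for every $\mu$
\[c(\lambda;\mu,\nu)\leq\langle s_{\alpha^{(1)}}\cdots s_{\alpha^{(q)}},s_\mu\rangle .\]
\end{Le}
\begin{proof}
Cut $\lambda/\nu$ horizontally into bands of $l_1,\ldots,l_q$ rows. The rows of the $i$-th band all end in the same column, so this band is a rotated partition $\alpha^{(i)}$. Slide the upper bands to the right until no two bands share a column. This keeps the reading word and only removes column conditions. It therefore maps the LR-tableaux of shape $\lambda/\nu$ and content $\mu$ injectively to LR-tableaux of the new diagram, whose skew Schur function is $s_{\alpha^{(1)}}\cdots s_{\alpha^{(q)}}$.
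\end{proof}

We can now state the classification. Deleting empty rows and columns and rotating do not change a skew character, so the hypotheses below cover every nonempty skew diagram.

\begin{Sa}[\cite{Gut,Tho}]\label{Sa:Main}
Let $\lambda/\mu$ be a basic skew diagram with $p\leq q$. Then $[\lambda/\mu]$ is multiplicity-free if and only if one of the following holds:
\begin{enumerate}
\item $p=1$;
\item $p=2$ and $s_{in}=1$;
\item $p=2$, $q=3$ and $s_{in}=2$;
\item $p=2$, $q=3$ and $s_{out}=1$;
\item $p=q=2$.
\end{enumerate}
\end{Sa}

The values $p=1,2,3$ mean that $\mu$ is empty, a rectangle or a fat hook, and $q=1,2,3$ mean the same for the complement of $\lambda$ in $(k^l)$. So this is the statement of \cite[Theorem~4.3]{Gut}. We prove its two directions in the next two propositions.

\begin{pro}\label{pro:mult}
Let $\lambda/\mu$ be basic with $p\leq q$. If none of the conditions {\rm(1)--(5)} holds, then $[\lambda/\mu]$ is not multiplicity-free.
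\end{pro}
\begin{proof}
We are in one of the following cases, each preserved by conjugation:
\begin{itemize}
\item[(A)] $p\geq3$ and $q\geq3$;
\item[(B)] $p=2$, $q\geq4$ and $s_{in}\geq2$;
\item[(C)] $p=2$, $q=3$, $s_{in}\geq3$ and $s_{out}\geq2$.
\end{itemize}
Let $k>y>w$ be the three largest distinct parts of $\lambda$, let $z=\lambda_l$, and let $x$ be the smallest nonzero part of $\mu$.

We may assume that $x<y$. Indeed, let $x',y'$ be the corresponding numbers for $\lambda'/\mu'$, and let $h$ be the last row of $\lambda$ of length $y$. Column $y$ of $\lambda$ has length $h<l$, so $h\leq y'$. The box $(h,y)$ lies outside $\mu$, because row $h$ is not empty. The box $(x',x)$ lies in $\mu$, because the first $x'$ rows of $\mu$ have length $\mu_1\geq x$. Hence $x<y$ or $x'<h\leq y'$, and in the second event we conjugate.

Now use the following data.
\[
\begin{array}{c|cc|ll|ll}
 &u&v&\tilde\lambda&\tilde\mu&\lambda^*&\mu^*\\ \hline
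\text{(A)}&1&1&(k,y,z)&(\mu_1,x,0)&(3,2,1)&(2,1,0)\\
\text{(B)}&2&1&(k,y,w,z)&(x,x,0,0)&(4,3,2,1)&(2,2,0,0)\\
\text{(C)}&3&2&(k,k,y,y,z,z)&(x,x,x,0,0,0)&(6,6,4,4,2,2)&(3,3,3,0,0,0)
\end{array}
\]
In each line the four partitions have $n=u+v+1$ entries, and we have $s_{in}\geq u$ and $s_{out}\geq v$. We show that multiplicity occurs for $\lambda^*/\mu^*$, then for $\tilde\lambda/\tilde\mu$, and then for $\lambda/\mu$.

\emph{The small diagram.} Let $\delta=(n-1,\ldots,2,1)$. The diagram $\lambda^*/\delta$ consists of three isolated boxes, four isolated boxes, or three rotated copies of $(2,1)$. In cases (A) and (B), $c(\lambda^*;\mu^*,\delta)$ is thus the number of standard tableaux of shape $(2,1)$ or $(2,2)$, which is $2$. In case (C), by \eqref{eq:triple} and case (A), it is
\[\langle s_{(2,1)}^3,s_{(3,3,3)}\rangle=c((3,2,1);(2,1),(2,1))=2.\]

\emph{Adding columns.} The differences $\tilde\lambda-\lambda^*$ and $\tilde\mu-\mu^*$ are
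\[
\begin{array}{cll}
\text{(A)}&(k-3,\,y-2,\,z-1)&\text{and}\quad(\mu_1-2,\,x-1),\\
\text{(B)}&(k-4,\,y-3,\,w-2,\,z-1)&\text{and}\quad((x-2)^2),\\
\text{(C)}&((k-6)^2,\,(y-4)^2,\,(z-2)^2)&\text{and}\quad((x-3)^3).
\end{array}
\]
They are partitions, since the horizontal segments of the outer and inner path have length at least $v$ and $u$. In each line the first contains the second, since $x<y$ and $\mu_1<k$. By Theorem~\ref{Sa:add}, $[\tilde\lambda/\tilde\mu]$ is not multiplicity-free.

\emph{Adding rows.} The vertical segments of the outer and inner path also have length at least $v$ and $u$. So we can remove the $n$ entries of $\tilde\lambda$ from $(\lambda_1,\ldots,\lambda_l)$ and those of $\tilde\mu$ from $(\mu_1,\ldots,\mu_l)$. Call the remainders $\hat\lambda$ and $\hat\mu$. From $\mu$ we removed, among others, the first $u$ entries. From $\lambda$ we removed the last $v$ entries and only $u+1$ others. With \eqref{eq:basic} this gives
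\[\hat\mu_i\leq\mu_{i+u}\leq\lambda_{i+u+1}\leq\hat\lambda_i\qquad(1\leq i\leq l-n).\]
Thus $\hat\mu\subseteq\hat\lambda$. Since $\lambda=\tilde\lambda\cup\hat\lambda$ and $\mu=\tilde\mu\cup\hat\mu$, Theorem~\ref{Sa:add} shows that $[\lambda/\mu]$ is not multiplicity-free.
\end{proof}

\begin{Bsp}
The diagram $\lambda/\mu=(7,7,5,5,4,2)/(5,3,3,1)$ is in case (A), with $x=1$ and $y=5$. The two steps of the proof read
\[\lambda=\bigl((3,2,1)+(4,3,1)\bigr)\cup(7,5,4),\qquad \mu=\bigl((2,1)+(3)\bigr)\cup(3,3).\]
As $[(3,1,1)]$ occurs in $[(4,3,1)/(3)]$ and $[(4,4,2)]$ occurs in $[(7,5,4)/(3,3)]$, we get $c(\lambda;\mu,\nu)\geq2$ for $\nu=\bigl((2,1)+(3,1,1)\bigr)\cup(4,4,2)=(5,4,4,2,2,1)$.
\end{Bsp}

\begin{pro}\label{pro:free}
Let $\lambda/\mu$ be basic. If one of the conditions {\rm(1)--(5)} holds, then $[\lambda/\mu]$ is multiplicity-free.
\end{pro}
\begin{proof}
If $p=1$, then $[\lambda/\mu]=[\lambda]$. Otherwise $\mu$ is a rectangle. After conjugating we may assume that the short segment required in (2), (3) or (4) is vertical. Write $\mu=(a^b)$ and let $l_1,\ldots,l_q$ be the multiplicities of the parts of $\lambda$. The vertical segments of the inner path have lengths $b$ and $l-b$, so one of the following holds:
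\begin{itemize}
\item[(i)] $\min(b,l-b)=1$;
\item[(ii)] $q=3$ and $\min(b,l-b)=2$;
\item[(iii)] $q=3$ and some $l_i=1$, or $q=2$.
\end{itemize}
We show that each of these implies $c(\lambda;\mu,\nu)\leq1$ for all $\nu\subseteq\lambda$. We will not use again that the diagram is basic. The symmetry \eqref{eq:dual} replaces $b$ by $l-b$ and reverses the list $l_1,\ldots,l_q$, so we may assume $b\leq l-b$.

In case (i) we have $b=1$. Then $c(\lambda;\mu,\nu)$ counts tableaux of shape $\lambda/\nu$ filled with $1$'s only, and there is at most one.

In cases (ii) and (iii), let $\alpha,\beta,\gamma$ be the partitions from Lemma~\ref{Le:cut}, with $\gamma$ empty if $q=2$. In case (iii) we order them so that $\gamma$ has at most one row. If $\alpha\not\subseteq(a^b)$, the bound in the lemma is $0$. Otherwise \eqref{eq:triple} gives
\[c(\lambda;\mu,\nu)\leq\langle s_\alpha s_\beta s_\gamma,s_{(a^b)}\rangle=c(\bar\alpha;\beta,\gamma),\]
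and the right side counts LR-tableaux of shape $\bar\alpha/\beta$ and content $\gamma$. In case (iii) such a tableau contains only $1$'s. In case (ii) it has at most $b=2$ rows; the first contains only $1$'s, and the second contains the remaining entries in weakly increasing order. Either way there is at most one.
\end{proof}

This completes the proof of Theorem~\ref{Sa:Main}.

\begin{Bem}
The classification is also given in \cite[Theorem~3.5]{Gut} as a longer list. Its part (1), on disconnected diagrams, is Corollary~\ref{Ko:prod} below. In its part (2) the diagram is basic, the numbers $i$ and $j$ are our $q$ and $p-1$, and each equation between parts or multiplicities says that a certain segment has length $1$ or $2$. Its four items amount to the following:
\begin{itemize}
\item[(a)] $q=1$;
\item[(b)] $p=2$, and $s_{in}=1$, or $q=2$, or $q=3$ with $s_{in}=2$ or $s_{out}=1$;
\item[(c)] $q=2$ and $s_{out}=1$;
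\item[(d)] $q=2$ and $p=3$, with $s_{in}=1$ or $s_{out}=2$.
\end{itemize}
Together with the trivial case $p=1$, these are the conditions (1)--(5) and their images under rotation.
\end{Bem}

\begin{Bem}
The division into (A), (B), (C) parallels the classification of triple flag varieties of finite type by Magyar, Weyman and Zelevinsky \cite{Mag}. The multiplicities of the entries of $\mu^*$, $\lambda^*$ and $\delta$ (padded to $n$ entries) form their three minimal obstructions, which belong to the affine diagrams $\widehat E_6,\widehat E_7,\widehat E_8$. We have not used their results.
\end{Bem}

\section{Products of Schur functions and Schubert calculus}
\label{sec:Schubert}
A rectangle is a \textbf{one-line} or \textbf{two-line rectangle} if one of its sides has length $1$ or $2$ respectively. A fat hook $(a^d,b^e)$ is a \textbf{near-rectangle} if one of $d,e,b,a-b$ equals $1$. For partitions $\mathcal A$ and $\mathcal B$ the next statement is Stembridge's theorem \cite{Ste}.

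\begin{Ko}\label{Ko:prod}
Let $\mathcal A$ and $\mathcal B$ be basic skew diagrams. The product $s_{\mathcal A}s_{\mathcal B}$ is multiplicity-free if and only if, up to rotating and exchanging $\mathcal A$ and $\mathcal B$, one of the following holds:
\begin{itemize}
\item[(a)] $\mathcal A$ is a one-line rectangle and $\mathcal B$ is a partition;
\item[(b)] $\mathcal A$ is a two-line rectangle and $\mathcal B$ is a fat hook;
\item[(c)] $\mathcal A$ is a rectangle and $\mathcal B$ is a near-rectangle;
\item[(d)] $\mathcal A$ and $\mathcal B$ are rectangles.
\end{itemize}
\end{Ko}
\begin{proof}
Placing $\mathcal A$ and $\mathcal B$ corner to corner gives a basic diagram with skew Schur function $s_{\mathcal A}s_{\mathcal B}$. Its inner and outer segments are those of $\mathcal A$ together with those of $\mathcal B$. Rotate so that $p\leq q$. We have $p\geq2$, with equality exactly when both diagrams are partitions, and then the inner segments are their heights and widths. So condition (2) of Theorem~\ref{Sa:Main} is (a), and (5) is (d).

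If $p=2$ and $q=3$, we have a rectangle and a fat hook. Then (3) gives (b) or (c), since a fat hook of height or width $2$ is a near-rectangle, and (4) gives (a) or (c). Conversely, (b) implies (2) or (3), and (c) implies (4).
\end{proof}

In the cohomology ring of the Grassmannian $Gr(l,\mathbb C^{k+l})$ the Schubert classes are indexed by the partitions in $(k^l)$ and multiply by
\[\sigma_\mu\cdot\sigma_\nu=\sum_{\kappa\subseteq(k^l)}c(\kappa;\mu,\nu)\,\sigma_\kappa .\]
With complements taken in $(k^l)$ we recover the classification of Thomas and Yong \cite{Tho}, by way of the correspondence in \cite[Theorem~4.2]{Gut}.

\begin{Ko}
The product $\sigma_\mu\cdot\sigma_\nu$ is zero if $\mu\not\subseteq\bar\nu$ and is $\sigma_{(k^l)}$ if $\mu=\bar\nu$. In all other cases it is multiplicity-free if and only if $\bar\nu/\mu$, with its empty rows and columns deleted and rotated so that $p\leq q$, satisfies one of the conditions of Theorem~\ref{Sa:Main}.
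\end{Ko}
\begin{proof}
Two applications of \eqref{eq:triple} give
\[c(\kappa;\mu,\nu)=\langle s_{\bar\kappa}s_\mu s_\nu,s_{(k^l)}\rangle=c(\bar\nu;\mu,\bar\kappa).\]
Every constituent of $[\bar\nu/\mu]$ is indexed by a partition in $(k^l)$. So $\sigma_\mu\cdot\sigma_\nu$ and $[\bar\nu/\mu]$ have the same nonzero coefficients, and Theorem~\ref{Sa:Main} applies.
\end{proof}

\end{document}
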